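\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\clW}{\mathring{W}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[Random sorting at level $0$]{Random sorting at level $0$:\\ mixing and synchronization for affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $0$-Hecke monoid of an affine Weyl group acts at level $0$ on the associated finite Weyl group. Hivert, Schilling and Thi\'ery proved that this action is transitive. Applying its generators at random gives Lam's Markov chain, which in type $A$ is the multispecies TASEP on a ring. We prove that, in every type and with Kac labels as rates (dual Kac labels in type $B$), this chain has mixing time and relaxation time of order $h^2$, where $h$ is the Coxeter number, and has no cutoff. On the same time scale the random operator becomes a constant map. Equivalently, a random Demazure product enters the lowest two-sided cell after order $h^3$ letters.

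Two estimates drive the proof. The first holds for arbitrary rates and bounds the synchronization time of each node of the Dynkin diagram by the drift of the alcove walk. The second uses an adjunction between sorting and antisorting to show that nodes far from the ends of the diagram synchronize much faster.
\end{abstract}

\maketitle

\section{Introduction}

Write $n$ distinct numbers around a circle, and let each pair of neighbours, at rate one, put the larger number clockwise of the smaller. This paper asks how long the circle takes to forget its initial arrangement. The question makes sense for every affine Weyl group $W$, the circle being type $A$. In general the arrangements are the elements of the finite Weyl group $\clW$, and the elementary sorting operators $\pi_j$ generate the level $0$ action of the $0$-Hecke monoid of $W$.

Hivert, Schilling and Thi\'ery~\cite[Theorem 4.2]{HST} showed that this action is transitive, on their way to realizing Hecke group algebras as quotients of affine Hecke algebras. Lam~\cite{Lam} deduced that random sorting is an irreducible Markov chain, and found that its stationary law governs the shape of long random reduced words in $W$. Much is now known about this law. It is described by multiline queues in type $A$~\cite{FM} (see~\cite{MV} for type $C$), and the limiting directions of the associated alcove walks were computed in~\cite{AL,AALP}. The version with Hecke parameter $q>0$ is studied in~\cite{BP}.

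The speed of convergence has been determined for projections of the chain with a single species of particles. If one records only the positions of the $k$ largest numbers on the circle, the mixing time is of order $n^2/\sqrt{\min(k,n-k)}$, by a theorem of Schmid and Sly~\cite{SS}; see~\cite{ACS} for scaling limits on the circle. A minuscule projection in type $C$ is the open TASEP, treated by Schmid~\cite{Schmid}. These results do not bound the mixing time on $\clW$ itself, where the number of species grows with the rank and all the projections must equilibrate jointly.

Our aim is to determine this time in all types. Give each $\pi_j$ a Poisson clock, and let $F_t$ be the product of the operators that ring up to time $t$. The \emph{standard rates} are all equal to $1$ in type $A$. In types $B$, $C$, $D$ they are $\frac12$ at the leaves of the affine Dynkin diagram and $1$ elsewhere. They are proportional to the Kac labels in types $A$, $C$, $D$ and to the dual Kac labels in type $B$. In the exceptional types we take the Kac labels. Let $\mathbf p$ be the stationary law, and set
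\[
\Delta(t):=\max_{u\in\clW}\|\PP(u.F_t\in\cdot\,)-\mathbf p\|_{\mathrm{TV}},
\qquad
T:=\inf\{t\mid F_t\text{ is constant on }\clW\}.
\]

\begin{theorem}\label{thm.main}
There are absolute constants $c,C>0$ such that, for every irreducible affine Weyl group with its standard rates and every $t\ge0$,
\[
\tfrac12\,e^{-Ct/h^2}\ \le\ \Delta(t)\ \le\ \PP(T>t)\ \le\ C\,e^{-ct/h^2},
\]
where $h$ is the Coxeter number of $\clW$.
\end{theorem}

In particular the spectral gap is of order $h^{-2}$. The $\varepsilon$-mixing time is of order $h^2\log(1/\varepsilon)$, uniformly for $\varepsilon\le\frac14$, so there is no cutoff.

The paper is organized in the following way.

Section~\ref{sec.prelim} recalls the level $0$ action, its lift to alcoves, and its description by particles in the classical types.

In Section~\ref{sec.sync} we prove, for arbitrary rates, that each node of the Dynkin diagram synchronizes at a rate bounded below by a multiple of the corresponding coordinate of the drift (Theorem~\ref{thm.drift}). For the standard rates this gives the spectral gap, but summing over the nodes only bounds $T$ by $h^2\log h$.

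Section~\ref{sec.main} proves Theorem~\ref{thm.main}, using two estimates from later sections, and translates it into a statement about Kazhdan--Lusztig cells (Corollary~\ref{cor.cell}).

The remaining sections supply these estimates and thereby remove the logarithm. Section~\ref{sec.heights} makes sorting and antisorting adjoint for a pairing of height functions. Section~\ref{sec.stationary} studies stationary configurations. Section~\ref{sec.collapse} combines a stationary process run forwards with one run backwards to collapse the nodes far from the ends of the diagram.

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{Affine Weyl groups, level $0$ actions, and random words}\label{sec.prelim}

We refer to~\cite{BB} for Coxeter groups and to~\cite{HST} for the level $0$ action.

\subsection{Sorting operators and alcove walks}

Let $R$ be an irreducible reduced root system with simple roots $(\alpha_i)_{i\in I}$, highest root $\theta$, coroot lattice $Q^\vee$ and Weyl group $\clW$. Put $\alpha_0:=-\theta$, and let $\bar s_j$ be the reflection in $\alpha_j$. The affine Weyl group $W=Q^\vee\rtimes\clW$ is generated by $s_i=\bar s_i$ for $i\in I$ and $s_0=t_{\theta^\vee}\bar s_0$. Its fundamental alcove is $A=\{x\mid 0<\ip{\alpha,x}<1\text{ for all }\alpha>0\}$. For $u\in\clW$ and $j\in I\cup\{0\}$, set
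\[
u.\pi_j:=\begin{cases}u\bar s_j&\text{if }u\alpha_j>0,\\ u&\text{otherwise,}\end{cases}
\qquad
u.\opi_j:=\begin{cases}u\bar s_j&\text{if }u\alpha_j<0,\\ u&\text{otherwise.}\end{cases}
\]
A word $F=\pi_{j_1}\cdots\pi_{j_p}$ acts on the right. Its \emph{displacement} $d(u,F)\in Q^\vee$ is defined by
\[
d(u,FF')=d(u,F)+d(u.F,F'),
\]
where $d(u,\pi_0)=u\alpha_0^\vee$ if $u\alpha_0>0$, and all other one-letter displacements are zero.

Let $w=w(F):=s_{j_1}\star\dots\star s_{j_p}\in W$ be the Demazure product of $F$. For $x=t_\mu u$, the step from $xA$ to $xs_jA$ has direction $-u\alpha_j$. Deep in the antidominant chamber, it increases the length exactly when this direction is a negative root. Hence, for $\mu$ sufficiently antidominant,
\begin{equation}\label{eq.lift}
(t_\mu u)\star w=t_{\mu-d(u,F)}\,(u.F).
\end{equation}

For $i\in I$, an \emph{$i$-panel} is a pair $\{u,s_iu\}\subset\clW$. A word \emph{collapses} the panel if it maps both elements to the same point.

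\begin{lemma}\label{lem.basic}
Let $F$ be a word.
\begin{itemize}
\item[(i)] $\ip{\alpha,d(u,F)}\ge-1$ for all $u\in\clW$ and all roots $\alpha>0$.
\item[(ii)] There is $\lambda\in Q^\vee$ such that each $y$ in the image of $F$ equals $v.F$ for some $v$ with $d(v,F)=y\lambda$.
\item[(iii)] An $i$-panel is either collapsed by $F$ or mapped to an $i$-panel.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The alcove walk in~\eqref{eq.lift} never crosses a wall in the direction $\alpha$, and $x(0)$ is a vertex of $xA$.

(ii) Write $w=t_\nu\bar w$ and $y=u.F$. A Demazure product $x\star w$ has the form $x'w$ with $\ell(x'w)=\ell(x')+\ell(w)$. If $x=t_\mu u$ is deep enough, so is $x'=t_{\mu'}v$. Since $x'\star w=x'w$, equation~\eqref{eq.lift} gives $v.F=v\bar w=y$ and $d(v,F)=-v\nu$. Take $\lambda=-\bar w^{-1}\nu$.

(iii) The roots $u\alpha_j$ and $s_iu\alpha_j$ have the same sign unless $u\alpha_j=\pm\alpha_i$. In that case $u\bar s_j=s_iu$, and $\pi_j$ collapses the panel.
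\end{proof}

Part (iii) is the preservation of left antisymmetries used in~\cite{HST}. Up to conventions, the elements $v$ in (ii) are the length positive elements of~\cite{Schremmer}. Exact formulas for Demazure products in terms of the quantum Bruhat graph are given in~\cite{HN,Schremmer}. What we need is a bound that is uniform in the rank.

\begin{proposition}\label{prop.rigid}
There is an absolute constant $C_0$ such that
\[
|\ip{\alpha,d(u,F)-d(u',F)}|\le C_0
\]
for all words $F$, all $u,u'\in\clW$ and all roots $\alpha$.
\end{proposition}

\begin{proof}
The classical types of Section~\ref{ssec.classical} are treated in Corollary~\ref{cor.rigid}. Finitely many root systems remain, and for these a bound depending on $R$ suffices. Let $2\rho^\vee$ be the sum of the positive coroots, and put $x=t_\mu u$ and $x'=t_{\mu-2\rho^\vee}u'$ with $\mu$ as in~\eqref{eq.lift}. Every wall separating $A$ from $xA$ separates $A$ from $x'A$. So $x\le x'$, and $x\star w\le x'\star w$ in Bruhat order. Therefore $(x\star w)(0)$ lies in the convex hull of the $\clW$-orbit of the antidominant vector $(x'\star w)(0)$. This gives $d(u,F)-d(u',F)\le2\rho^\vee$ in dominance order. Exchanging $u$ and $u'$ bounds the difference from below.
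\end{proof}

\subsection{Random words}

Choose positive rates for the $\pi_j$, and let $F_t$ be the word read off independent Poisson clocks during $[0,t]$. The chain $u.F_t$ is irreducible by~\cite[Theorem 4.2]{HST}. By the ergodic theorem, the \emph{drift}
\[
\psi:=\lim_{t\to\infty}d(u,F_t)/t
\]
exists almost surely, and it is a deterministic vector independent of $u$. Its direction is Lam's limiting direction~\cite{Lam}. It is dominant by Lemma~\ref{lem.basic}(i).

\subsection{Configurations in types $A_{n-1}$, $B_n$, $C_n$, $D_n$}\label{ssec.classical}

Let $n\ge4$. We work in $\mathbb R^n$, with $\alpha_x=e_x-e_{x+1}$ for $1\le x<n$ and
\[
\begin{array}{c|cccc}
 &A_{n-1}&B_n&C_n&D_n\\\hline
\alpha_0&e_n-e_1&-e_1-e_2&-2e_1&-e_1-e_2\\
\alpha_n& &e_n&2e_n&e_{n-1}+e_n
\end{array}
\]
We say that type $B$ has a \emph{fork} on the left and that type $D$ has forks at both ends. Put $L=2n,\ 2n-1,\ 2n-2$ in types $C$, $B$, $D$ respectively.

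Let $\omega_k=e_1+\dots+e_k$. The \emph{$k$-configuration} of $u$ is $\xi=u^{-1}\omega_k\in\{1,0,-1\}^n$. Since $\omega_k$ is dominant, the operators descend to configurations: $\pi_j$ applies $\bar s_j$ to $\xi$ when $\ip{\alpha_j,\xi}>0$, and $\opi_j$ does so when $\ip{\alpha_j,\xi}<0$. So under the $\pi_j$ the entries $1$ move right and the entries $-1$ move left. In type $A$ they go around the circle, and in the other types they change sign at the ends.

\section{Synchronization of the level $0$ action}\label{sec.sync}

For $i\in I$, let $T_i$ be the first time at which $F_t$ collapses every $i$-panel. Panels connect $\clW$, so $T=\max_iT_i$.

In type $A$, the $i$th coordinate of $d(u,F)$ counts the laps run by the $i$th largest number. An $i$-panel is a pair of arrangements that differ by exchanging this number with the next one, and it collapses as soon as the two are compared. This must happen before one of them gains a full lap on the other, which suggests that $T_i$ is at most of order $1/\ip{\alpha_i,\psi}$. Proposition~\ref{prop.rigid} makes this work for all panels at once, in every type.

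\begin{theorem}\label{thm.drift}
For every irreducible affine Weyl group, every choice of positive rates and every $i\in I$,
\[
\PP(T_i>t)\le2e^{-c\ip{\alpha_i,\psi}t}.
\]
\end{theorem}

We deduce this from a renewal estimate, which will also be used for roots that are not simple.

\begin{lemma}\label{lem.renewal}
For every root $\alpha>0$,
\[
\PP\Big(\min_u\ip{\alpha,d(u,F_t)}<7\Big)\le2e^{-c\ip{\alpha,\psi}t}.
\]
\end{lemma}

\begin{proof}
We may assume $a:=\ip{\alpha,\psi}>0$. The first time $\tau$ at which the minimum is at least $9$ is then almost surely finite. One letter changes $\ip{\alpha,d}$ by at most $3$, so Proposition~\ref{prop.rigid} gives $\ip{\alpha,d(u,F_\tau)}\le C_1:=11+C_0$ for every $u$. Restart the word at time $\tau$ and repeat. This produces independent copies $\tau_1,\tau_2,\dots$ of $\tau$ with
\[
\ip{\alpha,d(u,F_{\tau_1+\dots+\tau_p})}\le pC_1 .
\]
The law of large numbers yields $a\,\EE\tau\le C_1$, whence $\PP(\tau>2C_1/a)\le\frac12$.

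Cut $[0,t]$ into intervals of length $2C_1/a$. Except with probability $2^{-\lfloor at/2C_1\rfloor}$, the word $F_t$ has a factor all of whose displacements pair with $\alpha$ to at least $9$. By Lemma~\ref{lem.basic}(i), the parts before and after this factor contribute at least $-1$ each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.drift}]
If $T_i>t$, the image of $F_t$ contains a panel $\{y,s_iy\}$. By Lemma~\ref{lem.basic}, both $y\lambda$ and $s_iy\lambda$ are displacements of $F_t$, and so $\ip{\alpha_i,y\lambda}=-\ip{\alpha_i,s_iy\lambda}\le1$. Apply Lemma~\ref{lem.renewal}.
\end{proof}

\section{Mixing and synchronization in time $h^2$}\label{sec.main}

From now on the rates are standard unless stated otherwise. In the classical types, define for $k\in I$
\[
m_k:=\begin{cases}
\big\lfloor\tfrac1{10}\sqrt{\min(k,n-k)}\big\rfloor&\text{in type }A,\\[1mm]
\big\lfloor\tfrac1{10}\min(\sqrt k,\,n-k)\big\rfloor&\text{in types }B,C,D.
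\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The proof uses Propositions~\ref{prop.speed} and~\ref{prop.fast} below.

The middle inequality follows by applying the same word to $u$ and to a stationary state. Next, let $f$ be an eigenfunction of the generator with eigenvalue $z\ne0$. It has mean zero under $\mathbf p$, so $|e^{zt}|\,\|f\|_\infty\le2\Delta(t)\|f\|_\infty$, that is,
\begin{equation}\label{eq.eigen}
\Delta(t)\ge\tfrac12e^{t\operatorname{Re}z}.
\end{equation}
Also, any word having a reduced word for the longest element of $\clW$ as a factor acts as a constant. These two facts prove the theorem for any finite list of groups. So we assume that the type is classical and that $n$ is large. Then $n\le h\le2n$.

For the lower bound, follow the $1$-configuration. In type $A$ it is a Poisson walk on an $n$-cycle, with eigenvalue $e^{2\pi i/n}-1$. In the other types, identify $e_1$ with $-e_1$ at a left fork, and $e_n$ with $-e_n$ at a right fork. The result is a walk around a directed $L$-cycle, in which two jumps have rate $\frac12$ and the others have rate $1$. Its eigenvalues are the solutions of $(1+z)^{L-2}(1+2z)^2=1$. The equation $(L-2)\log(1+z)+2\log(1+2z)=2\pi i$ has a solution $z=2\pi i/(L+2)+O(L^{-2})$. In all cases $\operatorname{Re}z\ge-C/n^2$, and~\eqref{eq.eigen} applies.

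For the upper bound, Theorem~\ref{thm.drift} and Proposition~\ref{prop.speed} give $\PP(T_k>t)\le2e^{-ct/n^2}$ for every $k$. Proposition~\ref{prop.fast} provides an absolute constant $m_*\ge1$ and a better bound when $m_k\ge m_*$. At most $C(m+1)$ nodes have $m_k=m$, so
\[
\PP(T>t)\le Ce^{-ct/n^2}+C\sum_{m\ge m_*}m\,16^me^{-cmt/n^2}.
\]
This is at most $Ce^{-ct/n^2}$ once $t/n^2$ exceeds an absolute constant. Enlarging $C$ covers the remaining values of $t$.
\end{proof}

Shi~\cite{Shi} proved that the lowest two-sided cell of $W$ consists of the elements $w$ for which $wA$ lies in none of the strips $0<\ip{\alpha,x}<1$, $\alpha>0$. The process $w(F_t)$ is a continuous-time form of Lam's reduced random walk. Once it has left these strips, it stays in the same Weyl chamber forever.

\begin{corollary}\label{cor.cell}
The Demazure product $w(F_t)$ enters the lowest two-sided cell exactly at time $T$. The expected number of letters read by then is of order $h^3$.
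\end{corollary}

\begin{proof}
Let $w=w(F)$ and fix $a\in A$. For $\gamma\in R$ put $N(\gamma)=\lfloor\ip{\gamma,a}\rfloor-\lfloor\ip{\gamma,wa}\rfloor$. Then $N(-\gamma)=-N(\gamma)$ and $N(\gamma+\gamma')\ge N(\gamma)+N(\gamma')-1$. The element $w$ is in the lowest cell if and only if $N$ has no zero.

By the proof of Lemma~\ref{lem.basic}(ii), the image of $F$ is in bijection with the set of $v$ for which $\ell(t_\mu vw)=\ell(t_\mu v)+\ell(w)$. This condition says that $N(v^{-1}\alpha)\ge0$ for all $\alpha>0$. If $N$ has no zero, it determines $v$. Conversely, if $v$ is unique then $N(v^{-1}\alpha_i)\ge1$ for all $i\in I$, since otherwise $s_iv$ would also qualify. Induction on the height then gives $N(v^{-1}\alpha)\ge1$ for all $\alpha>0$.

Finally, $\EE T$ is of order $h^2$ and the sum of the rates is of order $h$.
\end{proof}

\begin{remark}\label{rem.other}
\textup{Two further weightings appear in~\cite{AALP}: the dual Kac labels in type $C$ and the Kac labels in type $B$. It is shown there that $\psi$ is proportional to $(2n+1,2n-1,\dots,3)$ and to $(2n-1,2n-3,\dots,1)$ respectively. Scale the largest rate to $1$. Following the $1$-configuration gives $\psi_1=1/2n$, and an eigenvalue as above. Theorem~\ref{thm.drift} therefore shows that these two chains also have spectral gap of order $h^{-2}$. For their mixing times it gives only the upper bound $O(h^2\log h)$.}
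\end{remark}

\begin{problem}
Remove the logarithm in Remark~\ref{rem.other}. Extend Theorem~\ref{thm.main} to the level $0$ representation with $0<q<1$, in which $\pi_j$ is replaced by $(1-q)\pi_j+q\bar s_j$.
\end{problem}

\section{Height functions and the adjunction between sorting and antisorting}\label{sec.heights}

The type is now classical. A \emph{height function} of a $k$-configuration $\xi$ is a map $H:\ZZ\to\ZZ$ with
\[
H(x-1)-H(x)=1[\xi_x=1]\qquad(1\le x\le n).
\]
In type $A$ we require $H(x+n)=H(x)-k$ for all $x$. In the other types we require $H(x+2n)=H(x)-k$ for all $x$, and
\[
H(-x)-H(1-x)=1[\xi_x=-1]\qquad(1\le x\le n).
\]
So $H$ is determined by $\xi$ up to an additive constant. Arguments are read modulo the period $n$ or $2n$.

We lift the operators to height functions. Except for $j=0$ or $j=n$ at a fork, $\pi_j$ and $\opi_j$ replace $H(x)$ by
\begin{equation}\label{eq.minmax}
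\min\big(H(x-1),H(x+1)+1\big)\quad\text{and}\quad\max\big(H(x-1)-1,H(x+1)\big)
\end{equation}
respectively, at $x=j$ in type $A$ and at $x=\pm j$ otherwise. At a left fork, let $\iota$ reverse the sign of $\xi_1$, changing $H$ only at $0$. Then $\pi_0=\iota\pi_1\iota$ and $\opi_0=\iota\opi_1\iota$. A right fork is treated in the same way.

Let $H_u^k$ be the height function of $u^{-1}\omega_k$ that vanishes at $0$. Among the $\pi_j$, only $\pi_0$ changes $H(0)$, and it adds $\max(0,\ip{\alpha_0^\vee,\xi})$. Hence
\begin{equation}\label{eq.height}
H^k_u.F=H^k_{u.F}+\ip{\omega_k,d(u,F)}.
\end{equation}

Let $G$ and $H$ be height functions of $k$-configurations $\zeta$ and $\xi$. In type $D$ the products of all the entries of $\zeta$ and of $\xi$ are equal; this stays true if $\iota$ is applied to both, and we allow such pairs. Outside type $A$, call $x\in\{0,\dots,n\}$ \emph{locked} if $G$ and $H$ agree at both $x$ and $-x$. In that case $\zeta$ and $\xi$ have the same number of zeros among the sites $y\le x$, and likewise among the sites $y>x$. Write $G\preceq H$ if $G\le H$ pointwise and, at every locked $x$,
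\[
\prod_{y\le x}\zeta_y=\prod_{y\le x}\xi_y\ \text{ if there is a left fork,}\qquad
\prod_{y>x}\zeta_y=\prod_{y>x}\xi_y\ \text{ if there is a right fork.}
\]
These sign conditions are modelled on the parity condition for Bruhat order in type $D$ (see~\cite[Section 8.2]{BB}), and the next lemma on the lifting property.

\begin{lemma}\label{lem.adjoint}
For every $j$, we have $G.\opi_j\preceq H$ if and only if $G\preceq H.\pi_j$.
\end{lemma}

\begin{proof}
First let $j$ be an index to which~\eqref{eq.minmax} applies. Write $H^+=H.\pi_j$ and $H^-=H.\opi_j$, so that $H\in\{H^+,H^-\}$, and similarly for $G$. It suffices to show that the relations
\[
G^+\preceq H^+,\qquad G^-\preceq H^-,\qquad G^-\preceq H^+
\]
are equivalent. Their conditions at indices other than $j$ are the same. Assume that these hold. We show that the conditions at $j$ follow.

The inequalities follow from~\eqref{eq.minmax}. If $j$ is locked for $(G^-,H^+)$, then $G^-=G^+$. So it remains to check the sign conditions when $j$ is locked for $(G^+,H^+)$ or for $(G^-,H^-)$. Let $\zeta,\xi$ now denote the configurations of this pair.

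Let $1\le j<n$. The inequalities at $\pm(j-1)$ and $\pm(j+1)$ give $\xi_j\ge\zeta_j$ and $\xi_{j+1}\le\zeta_{j+1}$. Suppose that the right sign condition fails at $j$, so that no entry after $j$ vanishes. If $\xi_{j+1}=\zeta_{j+1}$, then $j+1$ is locked and the condition fails there, a contradiction. So $\xi_{j+1}=-1$ and $\zeta_{j+1}=1$. For the pair $(G^+,H^+)$ we have $\zeta_j\le\xi_j\le\xi_{j+1}=-1$. For the pair $(G^-,H^-)$ we have $\xi_j\ge\zeta_j\ge\zeta_{j+1}=1$. In both cases $\xi_j=\zeta_j\ne0$, so $j-1$ is locked and the condition fails there, again a contradiction. The left sign condition is the mirror image.

The only other case with a sign condition is $j=n$ in type $B$. If it fails, no entry vanishes. Then $\xi_n=\zeta_n$, and the condition fails at the locked index $n-1$.

For $j=0$ at a left fork, it suffices to show that applying $\iota$ to both functions preserves $\preceq$. It clearly preserves the sign conditions, and among the inequalities it affects only $G(0)\le H(0)$. But this one follows from the conditions at $1$. Indeed, given $G(\pm1)\le H(\pm1)$, it can fail only if $1$ is locked, $\zeta_1=1$ and $\xi_1=-1$. The right fork is symmetric.
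\end{proof}

Define
\[
[G,H]:=\min\{b\in\ZZ\mid G\preceq H+b\}.
\]
This is either $\max(G-H)$ or $\max(G-H)+1$. The second case can occur only if there is a fork and the maximum is attained at both $x$ and $-x$ for some $x$. For $F=\pi_{j_1}\cdots\pi_{j_p}$, put $F^*=\opi_{j_p}\cdots\opi_{j_1}$. Lemma~\ref{lem.adjoint} gives
\begin{equation}\label{eq.adjoint}
[G,H.F]=[G.F^*,H].
\end{equation}

\begin{corollary}\label{cor.rigid}
In the classical types, Proposition~\ref{prop.rigid} holds with $C_0=16$.
\end{corollary}

\begin{proof}
Let $y=1.F^*$, and write $H_1^k.F^*=H_y^k+b_k$. By~\eqref{eq.height} and~\eqref{eq.adjoint},
\[
\ip{\omega_k,d(u,F)}+b_k=[H_1^k,H_{u.F}^k]-[H_y^k,H_u^k].
\]
On one period starting at $0$, each difference $H_v^k-H_v^{k-1}$ takes values in $\{0,-1\}$. So each bracket changes by at most $2$ when $k$ is replaced by $k-1$. Thus $\ip{e_k,d(u,F)}$ is within $4$ of $b_{k-1}-b_k$, which does not depend on $u$.
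\end{proof}

\section{Stationary configurations}\label{sec.stationary}

\subsection{The stationary law}

In type $A$ the stationary $k$-configuration is uniform. In the other types its law is given by the matrix method of~\cite{DEHP}; see~\cite{Arita} for type $C$, and~\cite{AALP} for a two-row model that includes forks. We derive the form that we need. Let $1\le k\le n-1$, put $r=n-k$, and write $S_N(k)=\sum_{j\le k}\binom Nj$.

Let $X_1$ be the matrix indexed by $\ZZ_{\ge0}$ with ones in positions $(j,j)$ and $(j,j+1)$ and zeros elsewhere. Let $X_{-1}$ be its transpose, let $X_0$ have a single one in position $(0,0)$, and let $\one$ be the all-ones vector. Then
\[
X_1X_{-1}=X_1+X_{-1},\qquad X_1X_0=X_0X_{-1}=X_0,\qquad X_1\one=2\cdot\one .
\]
Give $\xi$ the weight
\[
\wt(\xi)=\one^{\top}X_{\xi_1}\cdots X_{\xi_n}\one,
\]
where the first factor is omitted if there is a left fork and $\xi_1\ne0$, and the last is omitted if there is a right fork and $\xi_n\ne0$. The weight is finite because $r\ge1$.

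Let $\wt_x$ be the same product without the factor $X_{\xi_x}$. By the relations, the net flow of weight into $\xi$ caused by a rate-one operator $\pi_x$ is $\xi_{x+1}\wt_{x+1}-\xi_x\wt_x$, where terms with a zero coefficient are dropped. At the right end, $\pi_n$ contributes $-\xi_n\wt_n$ if there is no fork. At a fork, $\pi_{n-1}$ and $\pi_n$ together contribute $-\xi_{n-1}\wt_{n-1}$. The left end contributes $\xi_1\wt_1$ or $\xi_2\wt_2$ in the same way. The sum telescopes, so the weights are stationary.

We have $\one\le X_{\pm1}\one\le2\cdot\one$ entrywise. Consequently, \emph{the stationary laws in types $B$ and $D$ are within a factor $4$ of the one in type $C$.}

In type $C$, expand the product as a sum over paths. Encode each step by two bits $(a_x,b_x)$, and put
\[
P(x)=\sum_{y\le x}a_y,\qquad Q(x)=\sum_{y\le x}b_y,\qquad s(x)=P(x)+Q(x)-x.
\]
Steps with $a_x=1$ belong to $X_1$. Steps with $a_x=0$ belong to $X_{-1}$, except that a down step attempted at level $0$ belongs to $X_0$. For given bits, there is a starting level producing exactly $r$ such attempts if and only if $\min s\le-r$, and this level is then unique. This proves the first statement of the next lemma.

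\begin{lemma}\label{lem.law}
In type $C$, a stationary configuration is obtained from $2n$ fair bits conditioned on $\min s\le-r$, as follows. Put $\xi_x=1$ if $a_x=1$, put $\xi_x=0$ at the last $r$ strict record minima of $s$, and put $\xi_x=-1$ elsewhere.

In types $B$, $C$, $D$ the total weight is $S_{L+1}(k)$.
\end{lemma}

\begin{proof}
It remains to count. By the reflection principle, the total weight in type $C$ is $S_{2n+1}(k)$. It becomes $\binom{2n+1}k$ if one boundary vector is replaced by $X_0\one$, and $\binom{2n+1}k-\binom{2n+1}{k-1}$ if both are. Summing over the entries at the forks gives
\[
2S_{2n-1}(k-1)+\tbinom{2n-1}k\qquad\text{and}\qquad 4S_{2n-3}(k-2)+3\tbinom{2n-3}{k-1}+\tbinom{2n-3}k
\]
in types $B$ and $D$. By Pascal's rule these are $S_{2n}(k)$ and $S_{2n-1}(k)$.
\end{proof}

\subsection{The drift}

\begin{proposition}\label{prop.speed}
For $n$ large, $\ip{\alpha_i,\psi}\ge c/n^2$ for all $i\in I$.
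\end{proposition}

\begin{proof}
By~\eqref{eq.height}, $J_k:=\ip{\omega_k,\psi}$ is the growth rate of the height function. So it is the stationary probability that $\xi_2=1\ne\xi_3$. In type $A$ this is $k(n-k)/(n(n-1))$, which gives $\ip{\alpha_i,\psi}=2/(n(n-1))$.

In the other types, the relation $X_1(X_0+X_{-1})=X_1+X_0+X_{-1}$ and Lemma~\ref{lem.law} give $J_k=S_{L-1}(k-1)/S_{L+1}(k)$ for $k<n$. For $k=n$, the scalars $X_{\pm1}=2$ satisfy the relations, so the law is uniform and $J_n=\frac14$. Pascal's rule and the incomplete beta integral give
\begin{gather*}
S_{L+1}(k)-4S_{L-1}(k-1)=\frac{L-2k}L\binom Lk,\\
S_{L+1}(k)=(L+1)\binom Lk\int_0^1(1-t)^{L-k}(1+t)^k\,dt .
\end{gather*}
Put $N=L+2$ and substitute $t=\tanh\vartheta$. For $0\le k<n$ we obtain
\begin{equation}\label{eq.current}
1-4J_k=\frac{\Phi(L-2k)}{L(L+1)},\qquad
\Phi(x):=x\Big/\int_0^\infty e^{-x\vartheta}\cosh^{-N}\vartheta\,d\vartheta .
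\end{equation}

We claim that $\Phi''\ge c$ on $[0,\infty)$ for $N$ large. Set
\[
g_N(\vartheta)=\cosh^{-N}(\vartheta/\sqrt N),\qquad \Lambda_N(y)=\int_0^\infty e^{-y\vartheta}g_N(\vartheta)\,d\vartheta .
\]
Then $\Phi''(y\sqrt N)=(y/\Lambda_N(y))''$. Integration by parts gives $y\Lambda_N(y)=1+\epsilon(y)$, where $\epsilon$ is the Laplace transform of $g_N'$. Since $|g_N'(\vartheta)|\le\vartheta$, we have $|\epsilon^{(j)}(y)|\le(j+1)!\,y^{-j-2}$. Hence $(y/\Lambda_N)''=2+O(y^{-2})$ as $y\to\infty$, uniformly in $N$.

For bounded $y$, use $g_N(\vartheta)\le(1+\vartheta^2/6)^{-3}$ and dominated convergence. They show that $\Lambda_N$ converges uniformly, with two derivatives, to Mills's ratio $\Lambda(y)=\int_0^\infty e^{-y\vartheta-\vartheta^2/2}d\vartheta$. The first and second derivatives of $1/\Lambda$ are strictly positive~\cite{Sampford}. So $(y/\Lambda)''>0$ for $y\ge0$, and the claim follows.

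For $k\le n-2$ and $x=L-2k$, we conclude that
\[
4L(L+1)\ip{\alpha_k,\psi}=\Phi(x+2)-2\Phi(x)+\Phi(x-2)\ge c .
\]
For the last two nodes, let $x=2,1,0$ in types $C$, $B$, $D$ respectively. Then
\[
4L(L+1)\ip{\alpha_{n-1},\psi}=\Phi(x+2)-2\Phi(x),\qquad 4L(L+1)\ip{e_n,\psi}=\Phi(x).
\]
Note that $\Phi(0)=0$, and that $\Phi(x)/x$ is increasing and at least $1$. The first quantity is a second difference if $x=2$, and is at least $1$ if $x\le1$. The second is at least $1$ in types $B$ and $C$. In type $D$ it vanishes, so $\ip{\alpha_n,\psi}=\ip{\alpha_{n-1},\psi}$.
\end{proof}

\begin{example}
\textup{In type $C_3$ the formula for $J_k$ gives $2\psi=(\frac14,\frac{19}{116},\frac5{58})$, as tabulated in~\cite{AALP}. In type $C_n$, equation~\eqref{eq.current} shows that $\ip{\alpha_n,\psi}$ is of order $n^{-3/2}$. The $n$-configuration is the open TASEP at its triple point, so Theorem~\ref{thm.drift} recovers the bound $O(n^{3/2})$ of~\cite{Schmid} on its mixing time.}
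\end{example}

\subsection{Isolated maxima}

Sorting and antisorting of configurations are exchanged by a symmetry that preserves the rates: a reflection of the circle in type $A$, and $\xi\mapsto-\xi$ in the other types. This describes the stationary law of the $\opi_j$ as well.

Consider the four intervals $U_i=[(2i-1)n/9,\,2in/9]$, $1\le i\le4$. Let $\chi_i$ be the symmetric tent function of height $1$ supported on $U_i$; its slopes are $\pm18/n$.

\begin{proposition}\label{prop.peak}
Suppose that $m=m_k$ is larger than a suitable absolute constant. There is a set $\mathcal G$ of $k$-configurations, of stationary probability at least $c$, with the following property. Fix a height function $H$ of a configuration in $\mathcal G$, and any two sites. Let $G$ be a height function of a random configuration that is stationary for the $\opi_j$. Then, with probability at least $c$, the set
\[
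\{x\mid G(x)-H(x)\ge\max(G-H)-2m\}
\]
is contained, modulo the period, in a single interval $U_i$ or (outside type $A$) $-U_i$, where $U_i$ contains neither of the two sites.
\end{proposition}

\begin{proof}
We use the invariance principle for sampling without replacement~\cite[Theorem 24.1]{Billingsley}. For a uniform $j$-subset of $\{1,\dots,N\}$, the centred counting function, divided by $\sqrt{j(N-j)/N}$, converges to a Brownian bridge whenever this normalization tends to infinity. The bridge has full support. So, on this scale, the counting function stays within any fixed distance of any fixed multiple of a tent function with probability bounded below. We write $\pm b$ for an error of absolute value at most $b$, and normalize $f=G-H$ by $f(0)=0$.

\emph{Type $A$.} Let $\kappa=\min(k,n-k)$, and take $H(0)=G(0)=0$. Define $\mathcal G$ by $H(x)=-kx/n\pm\sqrt\kappa$. Choose $U_i$ avoiding the two sites. With probability at least $c$ we have $G(x)=-kx/n+6\sqrt\kappa\,\chi_i(x)\pm\sqrt\kappa$ on $[0,n]$. Since $2m\le\sqrt\kappa/5$, this suffices.

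In the other types, the comparison of laws allows us to assume type $C$. Let $P(x)$, $M(x)$, $Z(x)$ count the entries $1$, $-1$, $0$ among the first $x$ sites of the configuration of $H$. Use tildes for the negative of the configuration of $G$, whose law is given by Lemma~\ref{lem.law}. For $0\le x\le n$,
\begin{equation}\label{eq.f}
\begin{gathered}
f(x)=P(x)-\tilde M(x),\qquad f(-x)=\tilde P(x)-M(x),\\
f(-x)-f(x)=Z(x)-\tilde Z(x).
\end{gathered}
\end{equation}

Put $\varrho=k/2n$. We claim that, if $D\in\{0,40\}$ and $r\ge18D\sqrt k$, a stationary configuration satisfies
\begin{equation}\label{eq.tube}
P(x)=\varrho x+D\sqrt k\,\chi_i(x)\pm2\sqrt k,\qquad M(x)=\varrho x\pm14\sqrt k\qquad(0\le x\le n)
\end{equation}
with probability at least $c$.

Let $j$ be the number of bits equal to $1$. When $j\le k$ the condition $\min s\le-r$ holds automatically. Such strings account for at least half of the total, since $S_{2n+1}(k)\le2S_{2n}(k)$. For $j\le k$ we have $\binom{2n}{j-1}\le\frac jk\binom{2n}j$, so lowering $j$ by $\lceil\sqrt k\rceil$ multiplies $\binom{2n}j$ by at most $e^{-1/4}$. Thus $k-\sqrt k\le j\le k$ with probability at least $c$.

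Given such a $j$, the two rows of bits form a uniform $j$-subset of a $2n$-set. So, with probability at least $c$, the first estimate of~\eqref{eq.tube} holds and $Q(x)=\varrho x\pm2\sqrt k$. Then $s=\sigma\pm4\sqrt k$, where $\sigma(x)=-rx/n+D\sqrt k\,\chi_i(x)$ is nonincreasing from $0$ to $-r$. Therefore
\[
Z(x)=\Big(r+\min_{y\le n}s(y)-\min_{y\le x}s(y)\Big)^+=-\sigma(x)\pm8\sqrt k .
\]
Since $M=Q-s-Z$, the claim follows. We define $\mathcal G$ by~\eqref{eq.tube} with $D=0$.

\emph{Case $r\ge720\sqrt k$.} Choose $U_i$ avoiding the two sites, and impose~\eqref{eq.tube} with $D=40$ on $\tilde P$ and $\tilde M$. By~\eqref{eq.f}, $f(x)=\pm16\sqrt k$ and $f(-x)=40\sqrt k\,\chi_i(x)\pm16\sqrt k$. As $2m\le\sqrt k/5$, the set in question lies in $-U_i$.

\emph{Case $r<720\sqrt k$.} Since $Z$ is monotone, at most one $U_i$ carries values of $Z$ both above and below $r/2$. So some $U_i$ avoids the two sites and has either $Z\ge r/2$ throughout or $Z\le r/2$ throughout. Let $\chi$ be the tent of height $1$ on $[8n/9,n]$ in the first case, and on $[0,n/9]$ in the second. By Donsker's theorem, $2n$ independent fair bits satisfy
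\[
\tilde P(x)=x/2+3000\sqrt n\,\chi_i(x)\pm\sqrt n,\qquad \tilde s(x)=-800\sqrt n\,\chi(x)\pm\sqrt n
\]
for all $x$ with probability at least $c$. This event implies $\min\tilde s\le-r$, so its conditional probability is also at least $c$.

On this event, $f(-x)=3000\sqrt n\,\chi_i(x)\pm375\sqrt n$ and $f(x)=f(-x)\pm720\sqrt n$. So the set in question lies in $U_i\cup-U_i$. Moreover, the last $r$ record minima of $\tilde s$ all lie in the support of $\chi$. Hence $\tilde Z=0$ on $U_i$ in the first case and $\tilde Z=r$ on $U_i$ in the second. By~\eqref{eq.f}, the difference $f(-x)-f(x)$ has constant sign on $U_i$ and absolute value at least $r/2>2m$. This excludes one of the two intervals.
\end{proof}

\section{Collapsing the panels far from the ends}\label{sec.collapse}

Fix $k$ with $m=m_k\ge m_*$, where $m_*$ is an absolute constant large enough for Propositions~\ref{prop.speed} and~\ref{prop.peak} to apply. Then $1\le k-m$ and $k+m\le n-1$. We first show that all trajectories come close to a stationary one. Comparison with stationary processes is a familiar device in last passage percolation; see for instance~\cite{BCS}.

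Put $K_a(y)=\{y^{-1}e_1,\dots,y^{-1}e_a\}$. Call a word \emph{focused} if
\[
K_{k-m}(y')\subset K_k(y)\subset K_{k+m}(y')
\]
for all $y,y'$ in its image. The image of a focused word contains at most $4^m$ different $k$-configurations. For any two of them, the difference of the height functions has oscillation (maximum minus minimum) at most $m$.

\begin{lemma}\label{lem.focus}
The word $F_t$ is focused with probability at least $1-4e^{-cmt/n^2}$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be $(k-m,k)$ or $(k,k+m)$. By Proposition~\ref{prop.speed}, $\ip{e_a-e_b,\psi}\ge cm/n^2$. By Lemma~\ref{lem.renewal}, we may therefore assume that all displacements of $F_t$ pair with $e_a-e_b$ to at least $7$. We show that $K_a(y)\subset K_b(y')$ for all $y,y'$ in the image.

Take $\lambda$ as in Lemma~\ref{lem.basic}(ii). If $i\le b$ and $e$ comes after $e_i$ in the list $e_1,\dots,e_n,-e_n,\dots,-e_1$ (whose second half is absent in type $A$), then $e_i-e$ is a sum of at most two positive roots. So it pairs with $y\lambda$ and with $y'\lambda$ to at least $-2$. Suppose that $p\in K_a(y)\setminus K_b(y')$. Then there is also some $p'\in K_b(y')\setminus K_b(y)$, and
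\[
\ip{e_a,y\lambda}\le\ip{p,\lambda}+2\le\ip{p',\lambda}+4\le\ip{e_b,y\lambda}+6 .
\]
This is impossible, since $y\lambda$ is a displacement.
\end{proof}

\begin{lemma}\label{lem.panel}
Any given $k$-panel is collapsed by time $Cn^2/m$ with probability at least $c$.
\end{lemma}

\begin{proof}
Write $F_{2t}=F'F''$, where the two factors are independent and distributed as $F_t$. Let $H^\circ$ be the image under $F'$ of a height function whose configuration is stationary for the $\pi_j$. Let $G^\circ$ be the image under $F''^*$ of one whose configuration is stationary for the $\opi_j$. The two initial states are chosen independently of each other and of the clocks. Reversal preserves the law of a random word. So both configurations are again stationary, and $G^\circ$ is independent of $(F',H^\circ)$.

Unless $F'$ collapses the panel, it maps it to a $k$-panel whose two $k$-configurations differ at two sites. Let $H$ and $H'$ be their height functions. Apply Proposition~\ref{prop.peak} conditionally on $(F',H^\circ)$, with these two sites (or any two sites, if the panel has collapsed). With probability at least some absolute $c_1>0$, all points where $G^\circ-H^\circ$ is within $2m$ of its maximum lie in one interval $U$ on which $H-H'$ is constant. Outside type $A$, this interval is disjoint from $-U$.

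Now take $t=Cn^2/m$ with $C$ large, and apply Lemma~\ref{lem.focus} to $F'$ and, by symmetry, to $F''^*$. Outside an event of probability $c_1/2$, the functions $H-H^\circ$ and $H'-H^\circ$ have oscillation at most $m$, and so does $G-G^\circ$ for every $G$ in the image of $F''^*$.

Assume all of this, and normalize so that $H=H'$ on $U$. For every $G$ in the image of $F''^*$, both $G-H$ and $G-H'$ attain their maxima only in $U$. Hence
\[
[G,H]=\max_U(G-H)=\max_U(G-H')=[G,H'].
\]
By~\eqref{eq.adjoint}, $[G_1,H.F'']=[G_1,H'.F'']$ for every height function $G_1$ of a $k$-configuration. Taking $G_1=H.F''$ gives $H.F''\le H'.F''$, and the reverse inequality follows in the same way. So the two $k$-configurations have merged. As $s_k\omega_k\ne\omega_k$, the panel has collapsed.
\end{proof}

\begin{proposition}\label{prop.fast}
If $m=m_k\ge m_*$, then $\PP(T_k>t)\le C\,16^me^{-cmt/n^2}$.
\end{proposition}

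\begin{proof}
By Lemma~\ref{lem.basic}(iii) we may iterate Lemma~\ref{lem.panel}. So a given $k$-panel survives for time $t/2$ with probability at most $Ce^{-cmt/n^2}$. For a given word, whether a $k$-panel survives depends only on its two $k$-configurations. If $F_{t/2}$ is focused, the $k$-panels in its image give at most $16^m$ pairs of configurations. A union bound over these pairs during $[t/2,t]$, together with Lemma~\ref{lem.focus}, proves the proposition.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\end{document}
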